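\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[PBW bases for coideal subalgebras]{PBW bases for coideal subalgebras without the coradical hypothesis and beyond diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

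\begin{abstract}
Kharchenko proved that a right coideal subalgebra of a character Hopf algebra which contains the coradical has a PBW basis extending to the whole algebra. Zhou generalized this to pointed Hopf algebras whose group is abelian and acts triangularly. We relax each of these hypotheses in turn. First, the coideal subalgebra need not contain the coradical: it suffices that its group-like elements form a group. Second, for coideal subalgebras containing the coradical, no condition on the action of the abelian group is needed if the field is algebraically closed or has characteristic zero. Third, the group may be any finite group whose commutator subgroup is a $p$-group, over an algebraically closed field of characteristic $0$ or $p$. The proofs use no Lyndon words. They rest on a factorization of coideal subalgebras into Nichols algebras that holds in every Yetter--Drinfeld category.
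\end{abstract}

\maketitle

\section{Introduction}

Let $(z_i)_{i\in I}$ be a totally ordered family in an algebra $U$ over a field $k$, with \emph{heights} $h_i\in\{2,3,\dots,\infty\}$. Its \emph{monomials} are the products
\[
z_{i_1}^{a_1}\cdots z_{i_m}^{a_m},\qquad m\ge0,\quad i_1<\dots<i_m,\quad 0<a_j<h_{i_j}.
\]
The family is a \emph{PBW system of $U$ over} a subalgebra $A$ if its monomials form a basis of $U$ both as a left and as a right $A$-module.

Let $H$ be a pointed Hopf algebra with group $G$ of group-like elements, and let $U$ be a one-sided coideal subalgebra. Then $U\cap kG=k[U\cap G]$, and a PBW system of $U$ means one over this subalgebra. We call it \emph{filtered} if its leading terms for the coradical filtration form a PBW system of $\gr U$.

Write $\gr H=R\#kG$, where the \emph{diagram} $R=\bigoplus_{g\in G}R_g$ is a connected graded Hopf algebra in ${}^{kG}_{kG}\mathcal{YD}$. Let $N$ be the subgroup generated by $\{g: R_g\ne0\}$. It is normal in $G$. A module is \emph{triangular} if it is a sum of finite-dimensional submodules whose composition factors are one-dimensional.

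\subsection{Previous results}
Kharchenko constructed PBW bases of character Hopf algebras \cite{Kh99}. He then proved that every right coideal subalgebra $U\supseteq G$ of such an algebra has a PBW basis that extends to one of $H$ \cite{Kh08}.

The strongest generalization we know is due to Zhou \cite[Theorem A]{Zh}. Assume that $G$ is abelian, and that either
\begin{enumerate}
\item $k$ is algebraically closed and $G$ acts locally finitely on $H$ by conjugation, or
\item $H$ is generated over $kG$ by semi-invariants.
\end{enumerate}
Then, for right (or left) coideal subalgebras $B\subseteq A$ containing $G$, there is a family that is a PBW system of $A$ over $B$ for every total order. Each of (1) and (2) implies that $R$ is a triangular $G$-module. Yu and Zhou \cite{YZ} recently extended Kharchenko's method to coideal subalgebras of iterated Hopf Ore extensions of $k$; there $G$ is trivial.

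Outside diagonal type, Ufer \cite{Uf} constructed PBW bases of primitively generated braided Hopf algebras with triangular braiding. Factorizations into smaller braided Hopf algebras were obtained in \cite{GH} and, under semisimplicity assumptions, into Nichols algebras in \cite{HS10}. For coideal subalgebras of Nichols algebras with finite Weyl groupoid see \cite{HS13}.

\subsection{New results}

\begin{mainthm}\label{A}
Let $H$ be a pointed Hopf algebra. Let $U_1\subseteq\dots\subseteq U_r=H$ be a chain of right coideal subalgebras, or of left coideal subalgebras, such that each $U_s\cap G$ is a group. Assume one of the following.
\begin{enumerate}
\item[(a)] $N$ is abelian and $R$ is a triangular $N$-module.
\item[(b)] $N$ is abelian, $N\subseteq U_1$, and $k$ is algebraically closed or is not algebraic over a finite field.
\item[(c)] $N$ is finite, $[N,N]$ is a $p$-group for a prime $p$, and $k$ is algebraically closed of characteristic $0$ or $p$.
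\end{enumerate}
Then there are a family $(z_i)_{i\in I}$ with heights and subsets $I_1\subseteq\dots\subseteq I_r=I$ such that $(z_i)_{i\in I_s}$ is a filtered PBW system of $U_s$ for each $s$.

In cases \textup{(a)} and \textup{(c)} this holds for every total order on $I$. In case \textup{(b)}, $I$ is a disjoint union of totally ordered blocks, each $I_s$ is a union of blocks, and the blocks may be placed in any order.
\end{mainthm}

If $U_1\cap G=U_2\cap G$, placing $I_1$ first or last shows that $(z_i)_{i\in I_2\setminus I_1}$ is a PBW system of $U_2$ over $U_1$. So case (a) contains the theorems of Kharchenko and Zhou stated above. The new content is as follows.

\begin{itemize}
\item Case (a) removes the hypothesis $G\subseteq U$. This is new already for character Hopf algebras. The remaining condition, that $U\cap G$ is a group, is automatic for Hopf subalgebras and for torsion groups $G$. It cannot be omitted (Example \ref{ex1}).
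\item Case (b) removes Zhou's conditions (1) and (2) over all algebraically closed fields and all fields of characteristic zero. The action of $G$ may be neither locally finite nor split. The price is that the order is no longer arbitrary.
\item Case (c) allows non-abelian groups and braidings of rack type, and does not require $G\subseteq U$. It applies to every pointed Hopf algebra over $\mathbb C$, of any dimension, whose group is $\mathbb S_3$, $\mathbb A_4$, $\mathbb F_q\rtimes\mathbb F_q^\times$ or a finite $p$-group. The statement fails for $\mathbb S_7$ (Example \ref{ex2}).
\end{itemize}

\begin{maincor}\label{Cor}
Let $G$ be a finite group such that $[G,G]$ is a $p$-group, and let $k$ be algebraically closed of characteristic $0$ or $p$. Let $V$ be a finite-dimensional Yetter--Drinfeld module over $kG$. Then the Nichols algebra $\B(V)$, and each subalgebra generated by $G$-homogeneous elements of $V$, has a homogeneous PBW system over $k$. In particular its Hilbert series is a product of factors $1+t^d+\dots+t^{(h-1)d}$ and $(1-t^d)^{-1}$.
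\end{maincor}

This covers the known Nichols algebras of simple affine racks (see \cite{AHV}), for which the factorization had been observed by computation (see \cite{HLV}). It applies equally to infinite-dimensional Nichols algebras.

Our main tool needs no hypothesis on a group. Let $L$ be a Hopf algebra with bijective antipode and put $\C={}^L_L\mathcal{YD}$. Let $R=\bigoplus_{n\ge0}R(n)$ be any connected graded Hopf algebra in $\C$. A subalgebra $K\subseteq R$ is \emph{admissible} if it is a graded subobject and $\Delta(K)\subseteq R\ot K$.

Given a subobject $W\subseteq R(d)$ and an epimorphism $W\to V$, a \emph{lifting} $\sigma:\B(V)\to R$ is a graded linear section of $T(W)\to\B(V)$ followed by the multiplication map $T(W)\to R$.

\begin{mainthm}\label{B}
Let $K_1\subseteq\dots\subseteq K_r$ be admissible subalgebras of $R$. Let $\cS$ be an isomorphism-closed class of nonzero objects of $\C$ such that every nonzero subquotient of every $R(n)$ has a subobject in $\cS$. Then there are sets $I_1\subseteq\dots\subseteq I_r=I$, integers $d_i\ge1$, subobjects $W_i\subseteq R(d_i)$ with $W_i\subseteq K_s$ for $i\in I_s$, and epimorphisms $W_i\to V_i$ with $V_i\in\cS$, such that the following holds. For all liftings $\sigma_i$, all $s$ and every total order on $I_s$, the ordered product of the $\sigma_i$ is a bijection
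\[
\bigotimes_{i\in I_s}\B(V_i)\longrightarrow K_s .
\]
\end{mainthm}

The tensor product is the restricted one, in which almost all factors are $1$. If $R$ is a sum of finite-dimensional subobjects, $\cS$ can be the class of simple objects. No semisimplicity is assumed.

Several ideas come from earlier work. The filtration by constitution is Kharchenko's \cite{Kh08}. Chains of coideal subalgebras with braided commutation relations occur, for diagonal braidings, in \cite[Theorem C]{Zh}. Lemma \ref{step} uses a standard Hopf module argument; compare \cite[Section 6.3]{HS}. Reduction modulo $p$, followed by the filtration attached to a normal $p$-subgroup, was used in \cite{HMV,AHV} to classify Nichols algebras.

\subsection{Conventions}
For a totally ordered set $X$, let $\NN^{(X)}$ be the free commutative monoid with basis $(e_x)_{x\in X}$. We order it by comparing coefficients at the largest index where they differ. This order is compatible with addition, and it is a well order if $X$ is well ordered. Any sum of elements $e_y$ with $y<x$ is smaller than $e_x$.

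All our filtrations are exhaustive and well ordered, at least on each homogeneous component of a given grading. This includes decreasing filtrations that reach $0$ in finitely many steps on each component. For such a filtration of a space $M$, a family whose leading terms form a basis of $\gr M$ is a basis of $M$. Such a basis of a subspace $U$ extends to one of $M$. Hence the tensor product filtration of $M\ot M$ induces that of $M\ot U$. In particular, if $U$ is a left coideal subalgebra of a filtered bialgebra $M$, then $\gr U$ is one of $\gr M$.

We use two standard facts on Nichols algebras \cite{HS}. A connected graded bialgebra in $\C$ generated by its degree one part $V$ maps onto $\B(V)$, by a bialgebra morphism that is the identity on $V$. The kernel of $V^{\ot n}\to\B^n(V)$ is the kernel of the braided symmetrizer.

\section{Factorization into Nichols algebras}

In this section $R$ is as in Theorem \ref{B}. The braiding is $c(v\ot w)=v_{(-1)}\cdot w\ot v_{(0)}$, and tensor products of algebras in $\C$ are braided. Put
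\[
[v,w]=vw-(v_{(-1)}\cdot w)v_{(0)} .
\]
This bracket is a morphism in $\C$. We write $E^+$ for the part of positive degree of $E$.

An inclusion $E\subset F$ of admissible subalgebras is \emph{elementary of degree $n$} if:
\begin{itemize}
\item $E(m)=F(m)$ for $m<n$, and $E(n)\ne F(n)$;
\item $F$ is generated by $E$ and $F(n)$;
\item $E$ is the only admissible subalgebra $E'$ with $E\subseteq E'\subseteq F$ and $E'(n)=E(n)$.
\end{itemize}
We call the last condition \emph{maximality}.

\begin{lemma}\label{step}
Let $E\subset F$ be elementary of degree $n$. Put $W=F(n)$ and $V=W/E(n)$.
\begin{enumerate}
\item[(i)] $[W,E]\subseteq E$.
\item[(ii)] If $Z$ is a graded complement of $E^+F$ in $F$, then multiplication $E\ot Z\to F$ is bijective.
\item[(iii)] $E^+F$ is an ideal of $F$, and the identity of $V$ induces an isomorphism $F/E^+F\cong\B(V)$.
\item[(iv)] Multiplication maps the kernel of $W^{\ot m}\to\B^m(V)$ into $\sum_{l<m}EW^l$.
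\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w\in W$ and $e\in E$, and write $\Delta(e)=e^{1}\ot e^{2}\in R\ot E$. The space $R\ot E$ is a subalgebra of $R\ot R$, and $\Delta(w)\in1\ot w+R\ot E$. Therefore, modulo $R\ot E$,
\begin{align*}
\Delta(we)&\equiv w_{(-1)}\cdot e^1\ot w_{(0)}e^2,\\
\Delta\bigl((w_{(-1)}\cdot e)w_{(0)}\bigr)&\equiv w_{(-2)}\cdot e^1\ot(w_{(-1)}\cdot e^2)w_{(0)} .
\end{align*}
Subtracting gives $\Delta([w,e])\equiv w_{(-1)}\cdot e^1\ot[w_{(0)},e^2]$. So $E+[W,E]$ is a left coideal and a graded subobject, and the subalgebra it generates is admissible. Since $[W,1]=0$, this subalgebra agrees with $E$ in degree $n$. By maximality it equals $E$.

(ii) By (i), $WE^+\subseteq E^+W+E^+$. Hence $F=\sum_lEW^l$, and $E^+F$ is an ideal of $F$. Its component of degree $n$ is $E(n)$. So $M=F/E^+F$ is a graded algebra in $\C$ generated by $M(n)=V$. Let $q:F\to M$ be the projection. The algebra morphism $\rho=(\id\ot q)\Delta:F\to R\ot M$ satisfies
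\begin{equation}\label{rho}
\rho(e)=e\ot1,\qquad \rho(w)=w\ot1+1\ot q(w)\qquad(e\in E,\ w\in W).
\end{equation}
In particular $\rho(F)\subseteq F\ot M$, and $\rho$ is left $E$-linear.

Let $(f_j)$ be a homogeneous basis of $Z$ containing $1$. It generates the left $E$-module $F$, by induction on the degree. Suppose that $\sum e_jf_j=0$ with some $e_j\neq0$, and let $d$ be the largest degree of an $f_j$ with $e_j\ne0$. Apply $\rho$ and take the component in $F\ot M(d)$. This gives $\sum_{\deg f_j=d}e_j\ot q(f_j)=0$, which is impossible because the $q(f_j)$ are linearly independent.

(iii) By \eqref{rho}, $(q\ot\id)\rho$ induces an algebra morphism $M\to M\ot M$ for which $V$ is primitive. So $M$ is a graded bialgebra generated by $V$, and there is a canonical surjection $\varphi:M\to\B(V)$. Put $\rho'=(\id\ot\varphi)\rho$. This is a coaction of $\B(V)$ on $F$, as one checks on generators using \eqref{rho}.

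The space $E'=\{f\in F:\rho'(f)=f\ot1\}$ is a graded subalgebra and a subobject. It is a left coideal because $(\id\ot\rho')\Delta=(\Delta\ot\id)\rho'$ on $F$. By \eqref{rho}, $E\subseteq E'$ and $E'(n)=E(n)$. By maximality, $E'=E$.

By (ii) there is a graded left $E$-linear map $\eta:F\to E$ with $\eta(1)=1$. The map
\[
\Psi=(\eta\ot\id)\rho':F\longrightarrow E\ot\B(V)
\]
is left $E$-linear and right $\B(V)$-colinear. It is graded when $V$ is given degree $n$. For homogeneous $f$, the element $\Psi(f)$ is $1\ot\varphi q(f)$ plus terms whose second factor has smaller degree. By induction on that degree, $\Psi$ is surjective.

The kernel of $\Psi$ is a graded subcomodule. If it were nonzero, a nonzero homogeneous element $f$ of least degree in it would satisfy $\rho'(f)=f\ot1$. Then $f\in E$, so $\Psi(f)=f\ot1\ne0$, a contradiction. Thus $\Psi$ is bijective. So is the induced map $k\ot_E\Psi:M\to\B(V)$, and this map is $\varphi$.

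(iv) By (iii), the kernel is mapped into the component of degree $mn$ of $E^+F=\sum_lE^+W^l$. Only terms with $l<m$ contribute to that component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Step 1: construction.} A \emph{tower} is a set of admissible subalgebras, well ordered by inclusion, that starts at $k$, ends at $K_r$, contains all $K_s$, and in which each limit member is the union of its predecessors. A \emph{step} is a pair of consecutive members. We construct towers $\cT_0\subseteq\cT_1\subseteq\cdots$ in which each step $E\subset F$ of $\cT_n$ is of one of two kinds:
\begin{itemize}
\item it is elementary of some degree $d\le n$, with $F(d)/E(d)\in\cS$; or
\item $E$ and $F$ agree in all degrees $\le n$.
\end{itemize}

Let $\cT_0=\{k,K_1,\dots,K_r\}$. Given $\cT_{n-1}$, keep its steps of the first kind. Refine each step $E\subset F$ of the second kind as follows. By the hypothesis on $\cS$, there is a continuous well-ordered chain of subobjects $(P_\alpha)_{\alpha\le\theta}$ from $E(n)$ to $F(n)$ with all $P_{\alpha+1}/P_\alpha\in\cS$. Let $E_\alpha$ be the subalgebra generated by $E$ and $P_\alpha$. It is admissible, because $\Delta(w)\in1\ot w+R\ot E$ for $w\in F(n)$, and $E_\alpha(n)=P_\alpha$.

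For $\alpha<\theta$, use Zorn's lemma to choose a maximal admissible $E'_\alpha$ with $E_\alpha\subseteq E'_\alpha\subseteq E_{\alpha+1}$ and $E'_\alpha(n)=P_\alpha$. Then $E'_\alpha\subset E_{\alpha+1}$ is elementary of degree $n$. The inclusions $E_\alpha\subseteq E'_\alpha$ and $E_\theta\subseteq F$ are equalities in degrees $\le n$. Inserting all $E_\alpha$ and $E'_\alpha$ gives $\cT_n$.

Let $I$ index the steps of the first kind $E_i\subset F_i$ that occur in some $\cT_n$. Let $d_i$ be their degrees, and put
\[
W_i=F_i(d_i),\qquad V_i=W_i/E_i(d_i),\qquad I_s=\{i:F_i\subseteq K_s\}.
\]
The \emph{standard order} on $I$ is defined by $j<i$ if $F_j\subseteq E_i$. It is a total order, and it is a well order on $\{i:d_i\le n\}$ for each $n$.

\emph{Step 2: the standard order.} We claim that for each member $E$ of any of the towers, the product map $\bigotimes_{F_i\subseteq E}\B(V_i)\to E$ in the standard order is bijective. It suffices to prove this in degrees $\le n$ for $E\in\cT_n$. Factors with $d_i>n$ do not contribute in these degrees.

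Use transfinite induction along $\cT_n$. At a step of the first kind, $\sigma_i$ maps $\B(V_i)$ isomorphically onto a graded complement of $E_i^+F_i$, by Lemma \ref{step}(iii). So Lemma \ref{step}(ii) applies. A step of the second kind changes neither side in degrees $\le n$. At limits take unions. This proves the claim. In particular, $E_i$ is generated by the $W_j$ with $j<i$.

\emph{Step 3: other orders.} Fix $s$, and order $\NN^{(I_s)}$ using the standard order. Let $\F_a\subseteq K_s$ be the sum of all products $W_{i_1}\cdots W_{i_m}$ with $e_{i_1}+\dots+e_{i_m}\le a$. This is an algebra filtration by graded subobjects. In degree $n$ only the $a$ with $\sum a_id_i=n$ matter, and these are well ordered. Let $D=\bigoplus_a\F_a/\F_{<a}$ be the associated graded algebra in $\C$.

By Step 2, $E_iW_i^l\subseteq\F_{<me_i}$ for $l<m$. So Lemma \ref{step}(iv) gives algebra morphisms $\iota_i:\B(V_i)\to D$ in $\C$, whose images generate $D$. Let $\mu$ be the multiplication of $D$. For $j<i$, Lemma \ref{step}(i) gives
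\[
\mu(\iota_i\ot\iota_j)=\mu(\iota_j\ot\iota_i)\,c
\]
on $V_i\ot V_j$. By naturality of $c$ and the hexagon axioms, this holds on all of $\B(V_i)\ot\B(V_j)$. Since $c$ is invertible, the product maps $m_\prec:\bigotimes_{i\in I_s}\B(V_i)\to D$ for the various total orders $\prec$ differ by isomorphisms of their domains. Their common image is a subalgebra containing the generators, so they are surjective.

Let $S_a\subseteq\F_a$ be the product of the spaces $\sigma_i(\B^{a_i}(V_i))$ in the standard order. Surjectivity of $m_<$ says that $\F_a=S_a+\F_{<a}$. By induction in each degree, $\F_{<a}=\sum_{b<a}S_b$. Step 2 now shows that $m_<$ is injective. Hence every $m_\prec$ is bijective. Finally, $m_\prec$ is the associated graded map of the product map in the theorem, which is therefore bijective too.
\end{proof}

\begin{corollary}\label{glue}
In Theorem \ref{B}, suppose that each $\B(V_i)$ has a homogeneous PBW system over $k$. Lift its generators to homogeneous elements of $T(W_i)$, and call their images in $R$ the $i$-th block. Then the blocks with $i\in I_s$, placed in any order, form a PBW system of $K_s$ over $k$. If all $V_i$ are one-dimensional, the hypothesis holds and each block has one element.
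\end{corollary}

\begin{proof}
Sending monomials in the generators to monomials in their lifts defines a graded section of $T(W_i)\to\B(V_i)$, so Theorem \ref{B} applies. If $V_i=kv$, then $\B(V_i)$ is $k[v]$ or $k[v]/(v^h)$ with $h\geq2$.
\end{proof}

\section{Nichols algebras supported at one group element}

We use the following facts on valuation rings \cite{EP}. If $A\subseteq k$ is a subring and $\mathfrak p$ is a prime ideal of $A$, some valuation ring $\cO\supseteq A$ of $k$ has maximal ideal lying over $\mathfrak p$ (Chevalley's theorem). If $k$ is algebraically closed, so is the residue field $\kappa$ of $\cO$. Moreover, a finitely generated torsion-free $\cO$-module is free, and by Nakayama's lemma any lift of a basis of its reduction is a basis.

\begin{lemma}\label{val}
Let $k$ be algebraically closed or not algebraic over a finite field, and let $\tau\in GL_d(k)$. There is a valuation ring $\cO$ of $k$ such that $\tau\in GL_d(\cO)$ and the characteristic polynomial of $\tau$ splits over the residue field.
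\end{lemma}

\begin{proof}
If $k$ is algebraically closed, take $\cO=k$. Otherwise $k$ contains $k_0=\mathbb Q$ or $k_0=\mathbb F_p(u)$. Let $A$ be the $k_0$-subalgebra generated by the entries of $\tau^{\pm1}$, and let $\psi:A\to k_1$ be the quotient by a maximal ideal. By the Nullstellensatz, $k_1$ is a global field. Let $f$ be the characteristic polynomial of $\psi(\tau)$.

By Chebotarev's theorem, infinitely many finite places of $k_1$ split completely in the maximal separable subextension of a splitting field of $f$. Choose one at which the entries of $\psi(\tau^{\pm1})$ are integral. Let $\cO_1$ be its valuation ring and $\kappa_1$ its residue field. Purely inseparable extensions do not enlarge finite residue fields, so $f$ splits over $\kappa_1$. Now apply Chevalley's theorem to the ring $\psi^{-1}(\cO_1)$ and the kernel of its surjection onto $\kappa_1$.
\end{proof}

\begin{proposition}\label{block}
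Let $k$ be as in Lemma \ref{val}. Let $\tau$ be an automorphism of a vector space $V$, and define a braiding by $c(v\ot w)=\tau w\ot v$. Suppose that $V$ is torsion or torsion-free as a $k[t]$-module, where $t$ acts by $\tau$. Then $\B(V)$ has a homogeneous PBW system over $k$.
\end{proposition}

\begin{proof}
\emph{The torsion-free case.} We show that $\B(V)=T(V)$. The module $V$ is a directed union of free $k[t]$-modules, so $V^{\ot n}$ is torsion-free over $k[t_1,\dots,t_n]$. The graded ring $A=k[t_1,\dots,t_n]\rtimes\mathbb S_n$ acts on $V^{\ot n}$, and the $i$-th braid generator acts as $t_i\cdot(i,i+1)$. So the braided symmetrizer acts as an element $\Sigma\in A$ equal to $1$ plus terms of positive degree. In particular, $\Sigma$ is not a zero divisor in $A$.

The ring $A$ is a finite module over the central subring $Z$ of symmetric polynomials. So $\Sigma$ satisfies a monic equation over $Z$. Cancelling a power of $\Sigma$, we find $0\ne z\in Z\cap A\Sigma$. Since $z$ acts injectively on $V^{\ot n}$, so does $\Sigma$. Thus $\B(V)=T(V)$ is the enveloping algebra of a free Lie algebra, and the classical PBW theorem applies.

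\emph{The torsion case.} View $V$ as a Yetter--Drinfeld module over the infinite cyclic group $\langle t\rangle$, concentrated in degree $t$. The action on $\B(V)$ is locally finite. Apply Theorem \ref{B} to $\B(V)$, with $\cS$ the class of nonzero finite-dimensional objects concentrated in one group degree. Their braidings have the form in the statement. By Corollary \ref{glue} we may therefore assume that $\dim V<\infty$.

Fix a basis of $V$, choose $\cO$ by Lemma \ref{val}, and let $B_\cO$ be the $\cO$-subalgebra of $\B(V)$ generated by the basis. Its $n$-th component is finitely generated and torsion-free, hence free of rank $\dim\B^n(V)$. It is stable under $t^{\pm1}$, and $\Delta(B_\cO)\subseteq B_\cO\ot_\cO B_\cO$. So $B_\kappa=\kappa\ot_\cO B_\cO$ is a connected graded Hopf algebra in the Yetter--Drinfeld category of $\langle t\rangle$ over $\kappa$.

The degree one part of $B_\kappa$ is triangular and generates it, so $B_\kappa$ is triangular. Corollary \ref{glue}, with $\cS$ the class of one-dimensional objects, gives a homogeneous PBW system of $B_\kappa$. Lift its generators to homogeneous elements of $B_\cO$. In each degree their monomials form a basis of $B_\cO$ over $\cO$, hence of $\B(V)$ over $k$.
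\end{proof}

\section{Abelian groups}

A \emph{datum} consists of:
\begin{itemize}
\item a group $G$;
\item a bialgebra $H=\bigoplus_{\lambda\in\Lambda}H(\lambda)$, graded by a free commutative monoid $\Lambda$, with $H(0)=kG$;
\item graded left coideal subalgebras $U_1\subseteq\dots\subseteq U_r$ with $U_s(0)=kT_s$ for subgroups $T_s$ of $G$.
\end{itemize}
An \emph{adapted system} is an ordered family $(z_i)_{i\in I}$ of homogeneous elements with heights, together with subsets $I_1\subseteq\dots\subseteq I_r=I$, such that $(z_i)_{i\in I_s}$ is a PBW system of $U_s$ over $kT_s$. When we lift an adapted system, we lift $z_i$ within the smallest $U_s$ with $i\in I_s$. The lifts never depend on the order, so every order that works before lifting also works afterwards.

Write $|\lambda|$ for the total degree. The bialgebra $H$ of a datum is a Hopf algebra, and Radford's decomposition applies \cite{HS}. Let $\pi:H\to kG$ be the projection and put $R=\{h:(\id\ot\pi)\Delta(h)=h\ot1\}$. Multiplication $R\ot kG\to H$ is bijective. The diagram $R$ is a connected graded Hopf algebra in ${}^{kG}_{kG}\mathcal{YD}$. Its action is conjugation, its coaction is $(\pi\ot\id)\Delta$, and its coproduct is $(\vartheta\ot\id)\Delta$, where $\vartheta(h)=h_{(1)}S(\pi(h_{(2)}))$.

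The space $U_s\cap R$ need not be $G$-stable, so Theorem \ref{B} does not apply directly. We first degenerate the datum.

\begin{lemma}\label{deg}
Given a datum, suppose that $R^+=\bigoplus_{x\in X}Y_x$, where $X$ is well ordered, $Y_x$ is a $G$-graded subspace of some $R(\lambda_x)$, the function $x\mapsto|\lambda_x|$ is nondecreasing, and $G\cdot Y_x\subseteq\bigoplus_{y\le x}Y_y$. Then there is a datum $(G,\wt H,\wt U_s)$, graded by $\Gamma=\NN^{(X)}$ and with the same groups $T_s$, with the following properties.
\begin{enumerate}
\item[(i)] $\wt H$ is generated by $G$ and the images $\wt Y_x$ of linear maps $Y_x\to\wt H(e_x)$, $v\mapsto\tilde v$. Each $\wt Y_x$ is stable under conjugation by $G$. If $v\in Y_x$ has $G$-degree $g$, then $\Delta(\tilde v)=\tilde v\ot1+g\ot\tilde v$.
\item[(ii)] Every adapted system of the new datum lifts to one of the given datum.
\end{enumerate}
\end{lemma}

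\begin{proof}
Let $\F_\gamma$ be the sum of the spaces $Y_{x_1}\cdots Y_{x_m}kG$ with $e_{x_1}+\dots+e_{x_m}\le\gamma$. By the condition on $G\cdot Y_x$, this is an algebra filtration of $H$. Its terms are $\Lambda$-graded, and $\F_0=kG$.

Let $v\in Y_x$ have $G$-degree $g$. Then $\Delta(v)-v\ot1-g\ot v$ is a sum of tensors whose factors both have total degree strictly between $0$ and $|\lambda_x|$. So it lies in $\sum_{y,y'<x}\F_{e_y}\ot\F_{e_{y'}}$, and $e_y+e_{y'}<e_x$. Thus $\F$ is a bialgebra filtration. Let $\wt H$ and $\wt U_s$ be the associated graded objects. Then (i) holds.

The space $\wt H(\gamma)$ is spanned by images of elements of $\Lambda$-degree $\sum_x\gamma_x\lambda_x$. So every element of $\wt U_s(\gamma)$ is the leading term of a $\Lambda$-homogeneous element of $U_s$. Lift the generators in this way. As $t$ runs over $T_s$ and $m$ over the monomials indexed by $I_s$, the leading terms of the elements $tm$ form a basis of $\wt U_s$. Hence the $tm$ form a basis of $U_s$. The same holds for the $mt$.
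\end{proof}

\begin{proposition}\label{ab}
Consider a datum with $G$ abelian.
\begin{enumerate}
\item[(a)] If $R$ is a triangular $G$-module, there is a system that is adapted for every order.
\item[(b)] If $T_1=G$ and $k$ is as in Lemma \ref{val}, there is an adapted system consisting of blocks as in Theorem \ref{A}.
\end{enumerate}
\end{proposition}

\begin{proof}
Each space $R(\lambda)_g$ is a $G$-submodule. In case (b), take for the $Y_x$ these spaces with $\lambda\ne0$. In case (a), each of them has a well-ordered basis whose initial segments span submodules, and we take for the $Y_x$ the lines spanned by these basis vectors. In both cases $X$ can be ordered as in Lemma \ref{deg}, and each $Y_x$ has a single $G$-degree $g_x$. It suffices to treat the datum $(G,\wt H,\wt U_s)$.

Let $\wt R$ be its diagram. The subalgebra generated by the $\wt Y_x$ lies in $\wt R$ and generates $\wt H$ as a right $kG$-module, so it equals $\wt R$. Hence $\wt R(\gamma)$ has the single $G$-degree $g_\gamma=\prod_xg_x^{\gamma_x}$. In case (a), $G$ also acts on $\wt R(\gamma)$ by a single character.

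Put $K_s=\wt U_s\cap\wt R$. We claim that $\wt U_s=K_s\,kT_s$. Let $u=\sum_hr_hh\in\wt U_s(\gamma)$, with $h\in G$ and $r_h\in\wt R(\gamma)$. Then
\[
(\pi\ot\id)\Delta(u)=\sum_hg_\gamma h\ot r_hh\in kG\ot\wt U_s ,
\]
so each $r_hh$ lies in $\wt U_s$. Next, $(\id\ot\pi)\Delta(r_hh)=r_hh\ot h$ lies in $\wt H\ot kT_s$. So $h\in T_s$ whenever $r_h\ne0$. Since $T_s$ is a group, $r_h\in K_s$. This proves the claim.

The subalgebra $K_s$ is $\Gamma$-graded, hence $G$-graded. It is also $G$-stable: in case (a) because it is $\Gamma$-graded, and in case (b) because $G\subseteq\wt U_s$. The formula $(\vartheta\ot\id)\Delta$ for the coproduct shows that it is a left coideal of $\wt R$. By the claim and $G$-stability, any basis of $K_s$ is a basis of $\wt U_s$ over $kT_s$ on both sides.

Regard $\wt R$, graded by $|\gamma|$, as a Hopf algebra in the Yetter--Drinfeld category of $G^\sharp=G\times\ZZ^{(X)}$. Here the second factor records the $\Gamma$-grading and acts trivially, so the braiding is unchanged. The $K_s$ are admissible, and we apply Theorem \ref{B} with the following class $\cS$.

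In case (a), $\cS$ is the class of one-dimensional objects. In case (b), $\cS$ is the class of nonzero objects that are concentrated in a single degree $g\in G^\sharp$ and are torsion or torsion-free over $k[t]$, with $t$ acting as $g$. Every nonzero object contains such an object: since $G^\sharp$ is abelian, homogeneous components and their torsion parts are subobjects. By Proposition \ref{block}, the Nichols algebras of these objects have homogeneous PBW systems.

In both cases Corollary \ref{glue} gives compatible PBW systems of the $K_s$, with the stated freedom of order. Each $V_i$ lies in a single $G^\sharp$-degree $g$, so the lifts in that corollary can be taken in $T((W_i)_g)$. The generators are then $\Gamma$-homogeneous, and they form an adapted system.
\end{proof}

\section{Non-abelian groups}

\begin{proposition}\label{nonab}
Consider a datum in which $G$ is finite and $P=[G,G]$ is a $p$-group. Let $k$ be algebraically closed of characteristic $p$ or $0$. Then there is a system that is adapted for every order.
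\end{proposition}

\begin{proof}
\emph{Characteristic $p$.} Let $J$ be the ideal of $H$ generated by the elements $g-1$ with $g\in P$. It is a graded biideal. The ideal $J(0)$ of $kG$ is generated by the augmentation ideal of the normal $p$-subgroup $P$. So $J(0)^e=0$ for some $e$.

The space $J^m\cap H(\lambda)$ is spanned by products $a_0j_1a_1\cdots j_ma_m$, with $j_l\in J(0)$ and homogeneous $a_l$ of which at most $|\lambda|$ have nonzero degree. If $m\ge(|\lambda|+1)e$, then some $e$ consecutive $j_l$ are separated only by elements of $kG$, and the product vanishes. So the $J$-adic filtration is finite on each $H(\lambda)$.

The bialgebra $\wh H=\bigoplus_mJ^m/J^{m+1}$ is graded by $\Lambda\times\NN$, and its component of degree zero is $k[G/P]$. The associated graded algebras $\wh U_s$ are left coideal subalgebras with degree zero component $k[T_sP/P]$. So $(G/P,\wh H,\wh U_s)$ is a datum. The group $G/P$ is finite abelian and $k$ is algebraically closed, so all $G/P$-modules are triangular. Proposition \ref{ab}(a) gives a system $(\hat z_i)_{i\in I}$ that is adapted for every order.

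Write $I=I^0\sqcup I^+$, where $I^0$ indexes the generators of $\Lambda$-degree zero. The part of $\wh U_s$ of $\Lambda$-degree zero is $\gr kT_s$, taken for the filtration induced by the powers of $J$. Hence the monomials indexed by $I_s\cap I^0$ form a basis of $\gr kT_s$ over $k[T_sP/P]$ on both sides. Order $I^+$ arbitrarily. Placing $I^0$ first shows that the monomials indexed by $I_s\cap I^+$ form a basis of $\wh U_s$ as a left $\gr kT_s$-module. Placing $I^0$ last gives the same on the right.

Lift the $\hat z_i$ with $i\in I^+$ to $\Lambda$-homogeneous elements. Since the filtration is finite in each degree, the monomials in the lifts indexed by $I_s\cap I^+$ form a basis of $U_s$ over $kT_s$ on both sides.

\emph{Characteristic $0$.} Every Yetter--Drinfeld module over $kG$ is now a direct sum of finite-dimensional ones. Apply Lemma \ref{deg} with the $Y_x$ finite-dimensional Yetter--Drinfeld submodules. It suffices to treat $(G,\wt H,\wt U_s)$.

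By Chevalley's theorem, $k$ has a valuation ring $\cO$ whose residue field $\kappa$ has characteristic $p$. The field $\kappa$ is algebraically closed. Let $H_\cO$ be the $\cO$-subalgebra of $\wt H$ generated by $G$ and by the images of $G$-homogeneous bases of the $Y_x$. Since $G$ is finite, each $H_\cO(\gamma)$ is finitely generated. It is torsion-free and spans $\wt H(\gamma)$, so it is free of rank $\dim\wt H(\gamma)$. By Lemma \ref{deg}(i), $H_\cO$ is a graded $\cO$-bialgebra, and $H_\cO(0)=\cO G$.

Put $U_{s,\cO}=\wt U_s\cap H_\cO$. In each degree the quotient $H_\cO/U_{s,\cO}$ is finitely generated and torsion-free, hence free. So $U_{s,\cO}$ is a direct summand of $H_\cO$, and
\[
\Delta(U_{s,\cO})\subseteq(\wt H\ot\wt U_s)\cap(H_\cO\ot_\cO H_\cO)=H_\cO\ot_\cO U_{s,\cO}.
\]
Also $U_{s,\cO}(0)=\cO T_s$. Tensoring with $\kappa$ therefore gives a datum over $\kappa$ with the same groups $G$ and $T_s$. By the first part of the proof, it has a system that is adapted for every order.

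Lift the generators to homogeneous elements of the $U_{s,\cO}$. In each degree, the products of elements of $T_s$ with the monomials indexed by $I_s$, taken on either side, reduce to a basis over $\kappa$. So they form a basis of $U_{s,\cO}$ over $\cO$, and hence of $\wt U_s$ over $k$.
\end{proof}

\section{Proofs of Theorem \ref{A} and Corollary \ref{Cor}}

\begin{proof}[Proof of Theorem \ref{A}]
The antipode of a pointed Hopf algebra is bijective. It reverses products, preserves the coradical filtration, and exchanges left and right coideal subalgebras. So we may assume that the $U_s$ are left coideal subalgebras.

Then $(G,\gr H,\gr U_s)$ is a datum with $T_s=U_s\cap G$. An adapted system for it lifts to filtered PBW systems of the $U_s$. So we may replace $H$ by $\gr H$ and $U_s$ by $\gr U_s$.

It remains to pass from $G$ to $N$. The subspace $H'=R\,kN$ is a graded Hopf subalgebra with diagram $R$, and $H$ is the direct sum of the subcoalgebras $H'g=gH'$ over the cosets of $N$. Being a left coideal, $U_s$ is the direct sum of the spaces $U_s\cap H'g$. Put $U'_s=U_s\cap H'$.

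If $0\ne u\in U_s\cap H'g$, then $(\id\ot\pi)\Delta(u)$ is a nonzero element of $H\ot k[T_s\cap Ng]$. So there is some $t\in T_s\cap Ng$. Since $t^{-1}\in U_s$, we get $U_s\cap H'g=tU'_s=U'_st$. Thus
\[
U_s=\bigoplus_ttU'_s=\bigoplus_tU'_st,
\]
where $t$ runs over coset representatives of $T_s\cap N$ in $T_s$. Consequently, a system adapted to the datum $(N,H',U'_s)$ is adapted to $(G,H,U_s)$. Such a system exists by Proposition \ref{ab} in cases (a) and (b), and by Proposition \ref{nonab} in case (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
These algebras are graded left coideal subalgebras of $\B(V)\#kG$ with degree zero part $k$. Apply Proposition \ref{nonab}.
\end{proof}

\section{Limits of the theorem}

\begin{example}\label{ex1}
The hypothesis that $U\cap G$ is a group cannot be omitted, even for character Hopf algebras. Let $H=k[g^{\pm1},h^{\pm1},x]$ be commutative, with $g,h$ group-like and $x$ primitive. Then $U=k[g,h,gx,hx]$ is a subbialgebra, and $k[U\cap G]=k[g,h]$. The component of $U$ of degree one in $x$ is a direct summand isomorphic to the ideal $(g,h)$ of $k[g,h]$. This ideal is not projective. So $U$ is not even free over $k[U\cap G]$.
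\end{example}

\begin{example}\label{ex2}
Case (c) does not extend to all finite groups. Let $k=\mathbb C$ and $G=\mathbb S_7$, and let $V$ be the Fomin--Kirillov Yetter--Drinfeld module, which has a $G$-homogeneous basis indexed by the transpositions. Put $H=\B(V)\#kG$. Its coradical filtration is the filtration by degree.

The basis vectors attached to the six simple transpositions generate the nilCoxeter algebra $U_2$ of $\mathbb S_7$ \cite{Ba}. It has a basis indexed by $\mathbb S_7$ and graded by length. Let $U_1\subset U_2$ be the nilCoxeter algebra of the parabolic subgroup $\mathbb S_3\times\mathbb S_4$. Both are graded left coideal subalgebras of $H$ that meet $G$ trivially. The quotient of their Hilbert series is a polynomial of degree $21-9=12$ whose value at $t=1$ is $35$.

Suppose that the conclusion of Theorem \ref{A} held for $U_1\subset U_2\subset H$, for even one order. Let $d_i\geq1$ be the degrees of the generators indexed by $I_2\setminus I_1$. Then $\prod h_i=35$ and $\sum(h_i-1)d_i=12$. This would require $34d=12$ or $4d+6d'=12$ in positive integers, which is impossible.
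\end{example}

We do not know whether the hypothesis $N\subseteq U_1$, or the restriction on the field, can be removed from case (b).

\end{document}
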